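\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Three Numbers Suffice for the Manickam--Mikl\'os--Singhi Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The recently proved conjecture of Manickam, Mikl\'os, and Singhi guarantees $\binom{n-1}{k-1}$ nonnegative $k$-sums among any $n\ge4k$ real numbers with nonnegative total. We show that this many nonnegative $k$-sums already occur among those that involve one of the three largest numbers, whenever $n\ge8k^2$ and, for all but finitely many pairs $(n,k)$, whenever $n\ge16k$. Two numbers do not suffice, and $16$ cannot be replaced by $15$. More generally, for each integer $c\ge5$ we determine how many of the largest numbers are needed when $n\ge ck$ and $n$ is large.
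\end{abstract}

\section{Introduction}

Let $x_1\ge\dots\ge x_n$ be real numbers. For $S\subseteq[n]=\{1,\dots,n\}$ write $x(S)=\sum_{i\in S}x_i$, and call $S$ nonnegative if $x(S)\ge0$. The following statement goes back to Manickam, Mikl\'os, and Singhi \cite{mm,ms}.

\begin{conjecture}\label{conj}
If $n\ge4k$ and $x_1+\dots+x_n\ge0$, then at least $\binom{n-1}{k-1}$ of the $k$-subsets of $[n]$ are nonnegative.
\end{conjecture}

The bound is attained by $(n-1,-1,\dots,-1)$. Here the nonnegative $k$-sets form the star on $1$, that is, the family of all $k$-sets containing $1$, which is also extremal in the Erd\H{o}s--Ko--Rado theorem \cite{ekr}.

Conjecture~\ref{conj} was proved for $n\ge33k^2$ by Alon, Huang, and Sudakov \cite{ahs} and for $n\ge10^{46}k$ by Pokrovskiy \cite{pok}. Chowdhury, Sarkis, and Shahriari \cite{css} proved it for $n\ge8k^2$ and showed that only the star is extremal in that range. The whole conjecture has now been settled by Fan and Chen \cite{fc} and by Iarovikova, Kupavskii, and Tian \cite{ikt}; see also \cite{beyond}. Liu \cite{liu} has extended the bound to $n>10k/3$.

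These theorems count all nonnegative $k$-sets. We ask whether the bound survives if we count only those that meet $[j]$, for a constant $j$. This discards all but at most $j\binom{n-1}{k-1}$ of the $k$-sets. The closest earlier statements we know are that more than $\binom{n-k-1}{k-1}$ nonnegative $k$-sets meet $[k]$ \cite[Lemma 3.1]{css}, and that in a quadratic range a constant fraction of the star on $1$ is nonnegative, which is deduced in \cite{ahs} from Feige's inequality \cite{feige}. Liu \cite{liu} also organizes his count of all nonnegative sets by the two or three largest numbers. Our main result is as follows.

\begin{theorem}\label{main}
There is an absolute constant $n_0$ with the following property. Let $x_1\ge\dots\ge x_n$ have nonnegative sum, and suppose that
\begin{enumerate}
\item[(i)] $j=3$ and $n\ge8k^2$, or
\item[(ii)] $j=4$ and $n\ge16k$, or
\item[(iii)] $(j,c)$ is one of $(3,16)$, $(4,6)$, $(5,5)$, $(16,4)$, and $n\ge\max\{ck,n_0\}$.
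\end{enumerate}
Then at least $\binom{n-1}{k-1}$ nonnegative $k$-sets meet $[j]$. If equality holds, then the family of all nonnegative $k$-sets is the star on $1$.
\end{theorem}

Part (i) strengthens the theorem of \cite{css} throughout its range, and for large $n$ part (iii) strengthens Conjecture~\ref{conj} throughout its range.

To see that the constants are sharp, let $n=ck+1$, and take $n-c$ numbers equal to $c$ and $c$ numbers equal to $c-n$. A $k$-set is nonnegative exactly when it avoids the negative numbers, so $\binom{n-c}{k}-\binom{n-c-j}{k}$ nonnegative $k$-sets meet $[j]$. Divide this by $\binom{n-1}{k-1}$. As $c\to\infty$ the ratio tends to $j(1-1/k)^{k-1}$, so for each $k\ge3$ the theorem with $j=2$ fails for arbitrarily large $n$. As $k\to\infty$ the ratio tends to
\begin{equation}\label{ratio}
c\,(1-1/c)^c\bigl(1-(1-1/c)^j\bigr).
\end{equation}
This exceeds $1$ for the four pairs in (iii), but is less than $1$ for $(j,c)=(3,15)$, $(4,5)$, and $(5,4)$. Hence the least $j$ that works for all large $n$ with $n\ge ck$ is exactly
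\[
5\ \text{ if } c=5,\qquad 4\ \text{ if } 6\le c\le15,\qquad 3\ \text{ if } c\ge16 .
\]
For $c=4$ we show only that it lies between $6$ and $16$; we expect that it is $6$. We have not computed $n_0$ and do not know whether it is needed.

By linear programming duality (see the proof of \cite[Proposition 3]{ikt}), Theorem~\ref{main} says that in a $k$-uniform hypergraph with no perfect fractional matching, some $j$ vertices together meet at least $\binom{n-1}{k-1}$ non-edges.

Our proof uses the following result, applied to complements of negative sets.

\begin{theorem}[{\cite[Theorems 4 and 5]{ikt}}]\label{known}
Among $N$ real numbers with nonnegative sum there are at least $\binom{N-1}{k-1}$ nonnegative $k$-sums if $N\ge4k$, and at least $\frac{16}{21}\binom{N-1}{k-1}$ if $3k\le N\le4k$.
\end{theorem}

\section{Johnson and Kneser Matrices}

Let $2\le k\le N/2$. We give the real functions on the $k$-subsets of $[N]$ the inner product $\langle f,g\rangle=\E fg$, where the expectation is uniform. Let
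\[
(Lf)(S)=\frac1N\sum_{u\in S,\,v\notin S}\bigl(f(S)-f(S-u+v)\bigr),
\]
and let $(Kf)(S)$ be the average of $f$ over the $k$-sets disjoint from $S$.

\begin{lemma}[Delsarte, \cite{delsarte}]\label{delsarte}
The space of functions is an orthogonal sum $V_0\oplus\dots\oplus V_k$, where $V_0$ consists of the constants and $V_1$ of the functions $S\mapsto y(S)$ with $y_1+\dots+y_N=0$. On $V_r$ the matrices $L$ and $K$ have eigenvalues $r(N-r+1)/N$ and $(-1)^r\binom kr/\binom{N-k}r$, respectively.
\end{lemma}

For $u<v$ put $\Delta_{uv}f=f(U+u)-f(U+v)$, where $U$ is a uniform $(k-1)$-subset of $[N]\setminus\{u,v\}$. Pairing each exchange with its reverse gives
\begin{equation}\label{dirichlet}
\langle f,Lg\rangle=C\sum_{u<v}\E[\Delta_{uv}f\,\Delta_{uv}g],\qquad C=\frac{k(N-k)}{N^2(N-1)}.
\end{equation}
We need two variance bounds. The first treats $V_1$ separately, as in the spectral proof of Khintchine's inequality \cite{klo}.

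\begin{lemma}\label{variance}
(a) With $\delta=2/(N-2)$, every function $f$ on $k$-sets satisfies
\[
(2+\delta)\Var f\le C\sum_{u<v}\Bigl((1+\delta)\,\E[(\Delta_{uv}f)^2]+(\E\Delta_{uv}f)^2\Bigr).
\]
(b) If $f$ is a function on $(k-1)$-sets and $F(S)$ is its average over the $(k-1)$-subsets of the $k$-set $S$, then $\Var F\le(1-\frac1k)(1-\frac1{N-k+1})\Var f$.
\end{lemma}

\begin{proof}
(a) Let $f_1$ be the projection of $f$ on $V_1$. The eigenvalue of $L$ is $1$ on $V_1$ and at least $(2+\delta)/(1+\delta)$ on $V_r$ for $r\ge2$, so
\[
(2+\delta)\Var f\le(1+\delta)\langle f,Lf\rangle+\langle f_1,Lf_1\rangle .
\]
The functional $f\mapsto\E\Delta_{uv}f$ is an inner product with an element of $V_1$, and $\Delta_{uv}f_1$ is constant. Hence $\Delta_{uv}f_1=\E\Delta_{uv}f$, and \eqref{dirichlet} gives the claim.

(b) The map $f\mapsto F$ preserves constants and means. Its product with its adjoint is $I-\frac{N}{k(N-k+1)}L$, whose largest eigenvalue outside $V_0$ is the stated factor.
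\end{proof}

\section{Bounds from Eigenvalues}

In this section we derive constraints on a counterexample that are valid for every $k$. Assume that $n\ge4k$ and $x_1+\dots+x_n=0$, and put
\[
p=k/n,\qquad q=1-p,\qquad \rho=p/q,\qquad \tau=\rho(1-\rho)/2 .
\]
Let $s_i$ be the proportion of nonnegative sets among the $k$-sets with least element $i$. Let $b=1-s_1$, and let $a$ be the proportion of nonnegative sets among the $k$-sets avoiding $1$. We write $X_+=\max\{X,0\}$ and $X_-=\max\{-X,0\}$.

Call the sequence \emph{$j$-deficient} if $b>0$ and at most $\binom{n-1}{k-1}$ nonnegative $k$-sets meet $[j]$. Such a sequence has $k\ge2$ and $x_1>0$, and it is deficient for every smaller $j$ as well. Let
\[
\omega_i=\binom{n-i}{k-1}\Big/\binom{n-1}{k-1}=\prod_{l=1}^{i-1}\Bigl(1-\frac{k-1}{n-l}\Bigr),
\]
so that $\omega_i\ge q^{i-1}$ when $n\ge(i-1)k$. The $s_i$ are nonincreasing, and $a$ is the average of $s_2,s_3,\dots$ with weights $\omega_2,\omega_3,\dots$. Thus a $j$-deficient sequence satisfies
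\begin{equation}\label{deficient}
\sum_{i=2}^j\omega_is_i\le b\qquad\text{and}\qquad a\le\kappa b,\quad\text{where }\ \kappa=\frac1{\omega_2+\dots+\omega_j}.
\end{equation}

The first lemma shows that $b$ cannot then be very small. It comes from the proof of \cite[Lemma 16]{ikt}, where $4k<n<5k$; see also \cite[Lemma 2.4]{liub}. We give the argument in the range we need.

\begin{lemma}\label{kneser}
Let $k\ge2$, and let $\nu=1$ if $n\ge5k$ and $\nu=16/21$ otherwise. Then
\[
\nu\rho b\le(1+\tau)ab+\tfrac12\rho(1+\rho)\sqrt{a(1-a)b(1-b)} .
\]
\end{lemma}

\begin{proof}
Work on the ground set $\{2,\dots,n\}$, and put $m=n-k\ge3k$. Let $g$ be the indicator of the nonnegative $k$-sets, let $f$ be the indicator of the $(k-1)$-sets $B$ with $x_1+x(B)<0$, and define $F$ as in Lemma~\ref{variance}(b). Since $x_1$ is largest, $Fg=0$. If $f(B)=1$, then the $m$ numbers outside $B+1$ have positive sum. Theorem~\ref{known} therefore gives
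\[
\nu\rho b\le\langle F,Kg\rangle=(1+\tau)ab+\langle F-b,(K+\tau I)(g-a)\rangle .
\]
Outside $V_0$, the eigenvalues of $K$ lie between $-k/(m-1)$ and $\frac{k(k-1)}{(m-1)(m-2)}\le\rho^2$. Put $\lambda=\rho(1+\rho)/2=\rho^2+\tau=\rho-\tau$. On $V_0^\perp$ the norm of $K+\tau I$ is at most $\lambda+\frac{\rho}{m-1}\le\lambda\frac{m+1}{m-1}$. By Lemma~\ref{variance}(b),
\[
\|F-b\|\le\Bigl(1-\frac1{2k}-\frac1{2m}\Bigr)\sqrt{b(1-b)}\le\frac{m-2}{m}\sqrt{b(1-b)} .
\]
As $(m+1)(m-2)\le m(m-1)$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

For a $j$-deficient sequence with $j\le5$ and $n\ge5k$, we have $a\le\bar\kappa b$ with $\bar\kappa=1/(q+\dots+q^{j-1})$. Lemma~\ref{kneser} then yields
\[
b\ge\rho\,\frac{1-\frac12(1+\rho)\sqrt{\bar\kappa}}{(1+\tau)\bar\kappa}.
\]
Each of $\rho$, $\tau$, $\bar\kappa$, and $q\bar\kappa$ increases with $p$. Evaluating at the largest allowed $p$, we obtain
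\begin{equation}\label{smallb}
b\ge\begin{cases}
1.06\rho&\text{if $j=3$ and $n\ge16k$,}\\
1.37p&\text{if $j=4$ and $n\ge6k$,}\\
1.6p&\text{if $j=5$ and $n\ge5k$.}
\end{cases}
\end{equation}

Next we bound the $s_i$ from below. As in \cite[Section 3]{ikt}, we apply a variance inequality to the positive part of a random sum.

\begin{lemma}\label{third}
Let $2\le k\le N/2$ and $y_1\ge\dots\ge y_N$, and let $X=y(S)$ for a uniform $k$-set $S$. Suppose that $\gamma=-\E X\ge0$ and $h=\E X_+>0$. Put $\mu=\Prob(X>0)$, $\theta=\frac{N-1}{N-k}\Prob(X\ge0\mid1\in S)$, and $\delta=2/(N-2)$. Then
\begin{equation}\label{eq:third}
1\le\theta+\mu\Bigl(2+\delta+(1+\delta+\theta)\frac\gamma h\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $f=X_+$. For $u<v$ we have $0\le\Delta_{uv}f\le y_u-y_v$ and
\[
\E\Delta_{uv}f\le(y_u-y_v)\,\Prob(X>0\mid u\in S,\ v\notin S)\le(y_u-y_v)\,\theta .
\]
Since $LX=X+\gamma$, equation \eqref{dirichlet} gives $C\sum_{u<v}(y_u-y_v)\E\Delta_{uv}f=\E f^2+\gamma h$. By Lemma~\ref{variance}(a),
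\[
(2+\delta)(\E f^2-h^2)\le(1+\delta+\theta)(\E f^2+\gamma h),
\]
that is, $(1-\theta)\E f^2\le(2+\delta)h^2+(1+\delta+\theta)\gamma h$. We may assume $\theta<1$, and then \eqref{eq:third} follows from $h^2\le\mu\E f^2$.
\end{proof}

\begin{lemma}\label{explicit}
Suppose that $n\ge16k$ and the sequence is $3$-deficient. Then $b>0.3$. For $1\le i\le4$, the numbers $x_i,\dots,x_n$ satisfy the hypotheses of Lemma~\ref{third} with
\[
\frac\gamma h\le r_i:=\frac{g_i}{b-g_i},\qquad\text{where }\ g_i=\frac{(i-1)k}{n-i+1}\le0.069(i-1).
\]
Moreover, $1/s_i\le3.15+1.44r_i$.
\end{lemma}

\begin{proof}
Scale so that $x_1=1$, and let $X_i$ be the sum over a uniform $k$-subset of $\{i,\dots,n\}$. Then $0\le-\E X_i\le g_i$. We can generate $X_2$ by choosing a uniform $k$-set $S\ni1$ and replacing $1$ by a uniform element outside $S$. If $x(S)=-d<0$, the new sum has conditional mean $-d-1+d/(n-k)\le-1$. Hence $\E(X_2)_-\ge b$. The $X_i$ decrease stochastically, so $\E(X_i)_+\ge b-g_i$ for $i\ge2$. Also $\E(X_1)_+>0$. Thus Lemma~\ref{third} applies with $\gamma/h\le r_i$ whenever $b>g_i$. In each application $\delta\le2/27<0.075$, $\mu\le s_i$, and $\theta\le s_i/q$.

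First take $i=2$, where $g_2\le\rho\le1/15$ and $b\ge1.06\rho$ by \eqref{smallb}. From \eqref{deficient} we get $\mu\le a\le0.551b$ and $\theta\le b/q^2\le1.138b$, so \eqref{eq:third} gives
\[
1\le2.29b+(0.593+0.628b)\frac{\rho b}{b-\rho}.
\]
The last fraction is at most $1.18$, and it is at most $0.26$ if $b\ge0.09$. The right side is therefore below $0.98$ if $b\le0.09$, and below $0.9$ if $0.09\le b\le0.3$. Hence $b>0.3>g_i$ for all $i\le4$. The bound on $1/s_i$ is trivial if $s_i>1/3$, and otherwise it follows from \eqref{eq:third}.
\end{proof}

\section{Bounds from Conditioning}

When $k/N$ and $\gamma/h$ are small, Lemma~\ref{third} shows that about a third of the star on a largest number is nonnegative. This is just too little for three numbers in a linear range. Here we replace $1/3$ by the sharp constant $q^{1/p}$, first for independent variables and then for $k$-sets with $k$ large.

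Let $\ell(t)=-\log(1-t)/t$, which increases on $[0,1)$ from $\ell(0)=1$. Part (a) of the next lemma is a form of Ling's deletion argument \cite{ling}, which Liu \cite[Lemma 2.3]{liub} adapted to Bernoulli sums. Part (b) modifies that argument by keeping a largest summand random, which removes the loss caused by large positive weights.

\begin{lemma}\label{product}
Let $B_0,\dots,B_N$ be independent Bernoulli variables with mean $p\in(0,1)$, and let $q=1-p$. Let $w\ge0$, let $Y=y+\sum_{l=1}^Nv_lB_l$ with real $y$ and $v_l\le w$, and put $s=\Prob(Y>0)$. Consider either of the cases
\begin{enumerate}
\item[(a)] $X=Y$ and $\max\{p,\,qws/\E X_+\}\le t<1$;
\item[(b)] $X=Y-w(1-B_0)$ and $t=p$,
\end{enumerate}
and assume that $\E X_+>0$. Then
\[
\log\frac1s\le\ell(t)\Bigl(1-\frac{s\,\E X}{\E X_+}\Bigr).
\]
\end{lemma}

\begin{proof}
Since $X\le Y$, we have $s>0$. Put $R=\E X_+/s$ and $G=R-\E X\ge0$. We prove that $\log(1/s)\le\ell(t)G/R$ by induction on $N$. If $N=0$, then $s=1$. So let $N\ge1$; we may assume that every $v_l$ is nonzero.

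Write $\E[X_+\mid Y]=\varphi(Y)$, where $\varphi$ is nondecreasing and vanishes on $(-\infty,0]$. The variable $f=\varphi(Y)-R\mathbf 1_{\{Y>0\}}$ has mean zero, and
\[
\sum_lv_l\,\E[B_lf]=\E[Yf]=s\Cov\bigl(Y,\varphi(Y)\mid Y>0\bigr)\ge0 .
\]
Choose $l$ with $v_l\E[B_lf]\ge0$. Replace $B_l$ by $1$ if $v_l>0$ and by $0$ if $v_l<0$, and mark the new quantities with primes. Then $s'\ge s$. The conditional mean of $f$ given this value of $B_l$ is nonnegative, which says that $R'\ge R$. In particular the new system satisfies the hypotheses with the same $t$.

Let $d=\E X'-\E X$ and $\Delta=G-G'=d-(R'-R)\le d$. The difference $X'-X$ is a function of $B_l$, so it is independent of $X'$. Therefore
\begin{equation}\label{recover}
R's'-Rs=\E[X'_+-X_+]\le\E\bigl[(X'-X)\mathbf 1_{\{X'>0\}}\bigr]=d\,\Prob(X'>0).
\end{equation}
As $\Prob(X'>0)\le s'$, the number $z=1-s/s'$ satisfies $0\le z\le\Delta/R$. We claim that
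\begin{equation}\label{step}
\log(s'/s)\le\ell(t)\Delta/R .
\end{equation}
The left side equals $z\ell(z)$, so \eqref{step} holds if $z\le t$. If $v_l<0$, then $s\ge qs'$ and $z\le p\le t$. If $v_l>0$ in case (a), then $z\le d/R\le qw/R\le t$. Finally, let $v_l>0$ in case (b). Then $X'=Y'-w(1-B_0)$ and $Y=Y'-v_l(1-B_l)$ with $v_l\le w$, so $\Prob(X'>0)\le s$. Now \eqref{recover} gives $R'(s'-s)\le\Delta s$, and $\log(s'/s)\le\Delta/R'\le\Delta/R$. This proves \eqref{step}.

By induction, $\log(1/s')\le\ell(t)G'/R'\le\ell(t)G'/R$. Adding \eqref{step} finishes the proof.
\end{proof}

We return to a nonzero sequence $x_1\ge\dots\ge x_n$ with sum zero and $n\ge4k$, and we fix $j$. Let $V=\{j+1,\dots,n\}$ and $w_l=x_l-x(V)/|V|$, and scale so that $w_1=1$. Then $w_j\ge0$, $w(V)=0$, and $x(S)=w(S)-p\,w([n])$ for every $k$-set $S$. Take independent Bernoulli variables $B_1,\dots,B_n$ with mean $p=k/n$, and define
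\begin{gather*}
A=\E\Bigl|\sum_{l\in V}w_lB_l\Bigr|,\qquad\eta=k^{-1/12}A,\\
Z_i=-\eta-p\sum_{l\le i}w_l+\sum_{l>i}w_l(B_l-p),\qquad Y_i=Z_i+w_i,\qquad D=\E(Y_1)_- .
\end{gather*}

\begin{lemma}\label{transfer}
As $k\to\infty$, uniformly in $n$ and in the sequence,
\[
\Prob(Y_i>0)\le s_i+o(1)\quad(1\le i\le j),\qquad\Prob(Z_1>0)\le a+o(1),
\]
and $\eta=o(1+D)$.
\end{lemma}

\begin{proof}
Let $A_r=\E|w(P)|$ for a uniform $r$-subset $P$ of $V$. We first show that $A_r=O(k^{-1/6})A$ for $r\le k^{2/3}$. Let $m=\lfloor k^{1/3}/2\rfloor$, choose disjoint $r$-subsets $P_1,Q_1,\dots,P_m,Q_m$ of $V$ uniformly, and put $d_i=w(P_i)-w(Q_i)$. The law of $(d_1,\dots,d_m)$ is invariant under sign changes. Also $\E|d_1|\ge A_r$, because $\E[d_1\mid P_1]=w(P_1)|V|/(|V|-r)$. By Khintchine's inequality,
\[
2A_{mr}\ge\E\Bigl|\sum_id_i\Bigr|\ge\frac1{\sqrt3}\E\Bigl(\sum_id_i^2\Bigr)^{1/2}\ge\sqrt{m/3}\,A_r .
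\]
If $mr\le t\le|V|/2$, then conditioning a uniform $t$-set on a uniform $mr$-subset of it gives $A_t\ge\frac{|V|-t}{|V|-mr}A_{mr}\ge A_{mr}/2$. For large $k$ the number $\sum_{l\in V}B_l$ lies in $[k/2,|V|/2]$ with probability at least $1/2$. So $A\ge A_{mr}/4$, which gives the required bound on $A_r$.

Now let $S$ be a uniform $k$-set and $S'=\{l:B_l=1\}$, both conditioned to have least element $i$, or both conditioned to avoid $1$. The laws of $S\cap[j]$ and $S'\cap[j]$ have total variation distance $O(1/n)$. We can therefore couple the sets so that, with probability $1-o(1)$, they agree on $[j]$ and $|S\cap V|$ and $|S'\cap V|$ differ by at most $k^{2/3}$. Realize $S\cap V$ and $S'\cap V$ as initial segments of one independent random ordering of $V$. Given their sizes, their symmetric difference is uniform, so Markov's inequality gives $|w(S)-w(S')|\le\eta$ with probability $1-o(1)$. (If $A=0$, then $w$ vanishes on $V$ and this is immediate.) Since $w(S')-p\,w([n])-\eta$ is distributed as $Y_i$ or as $Z_1$, the two probability bounds follow.

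Lastly, $\E Y_1\le1$, so $A\le\E|Y_1-\E Y_1|=2\E(Y_1-\E Y_1)_-\le2(D+1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Subtracting the mean from every $x_i$ can only shrink the family of nonnegative sets. Suppose that the centered sequence has $b=0$. Then the star on $1$ is nonnegative for the original sequence, and the bound holds. If there is any further nonnegative $k$-set, then $\{2,\dots,k+1\}$ is one, and the bound is strict. It remains to show that no $j$-deficient sequence exists.

\medskip\noindent\textbf{Proof of (ii).}
Let $n\ge16k$, and let the sequence be $3$-deficient. Lemma~\ref{explicit} with $b>0.3$ gives $s_2>0.279$, $s_3>0.228$, and $s_4>0.157$. Since $q\ge15/16$, inequality \eqref{deficient} gives
\begin{equation}\label{b46}
b>0.46,
\end{equation}
and it gives $b>0.59$ if the sequence is $4$-deficient. In the latter case Lemma~\ref{explicit} now yields $s_2>0.299$, $s_3>0.278$, and $s_4>0.254$, so $b>0.73$. This contradicts $s_1\ge1/3.15$. \qed

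\medskip\noindent\textbf{Proof of (i).}
Let the sequence be $3$-deficient with $n\ge8k^2$. Then $n\ge16k$ because $k\ge2$. Put $\varepsilon=1/(8k)$, so that $p\le\varepsilon\le1/16$. For $i\le3$ and $N=n-i+1$ we have $k/N\le16\varepsilon/15$ and $\delta\le1.15\varepsilon$. By \eqref{b46}, $r_1=0$, $r_2\le2.72\varepsilon$, and $r_3\le6.54\varepsilon$.

Suppose that $s_i\le1/e$. By Lov\'asz's form of the Kruskal--Katona theorem \cite[Problem 13.31]{lovasz}, a family of $k$-sets whose shadow has density at most $s$ has density at most $s^{k/(k-1)}$. Hence the positive $k$-subsets of $\{i+1,\dots,n\}$ have density at most $s_i^{k/(k-1)}\le s_i(1-1/k)$. In Lemma~\ref{third} for $x_i,\dots,x_n$ we thus have
\[
\mu\le s_i\Bigl(1-\frac{1-k/N}{k}\Bigr)\le s_i(1-7.46\varepsilon),\qquad\theta\le s_i(1+1.07\varepsilon),
\]
and $1+\delta+\theta\le1.47$. So \eqref{eq:third} gives $1/s_i\le3-12.7\varepsilon+1.47r_i$. This is at most $3-8\varepsilon$ for $i\le2$, and at most $3-3\varepsilon$ for $i=3$.

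Since $1/e>\frac13+\frac\varepsilon2$, in all cases $s_1,s_2\ge\frac13+\frac\varepsilon2$ and $s_3\ge\frac13+\frac\varepsilon3$. Therefore
\[
s_1+qs_2+q^2s_3\ge(2-\varepsilon)\Bigl(\frac13+\frac\varepsilon2\Bigr)+(1-2\varepsilon)\frac{1+\varepsilon}3=1+\frac\varepsilon3-\frac{7\varepsilon^2}6>1,
\]
contrary to \eqref{deficient}. \qed

\medskip\noindent\textbf{Proof of (iii).}
We treat the four pairs $(j,c)$ in the order listed. Suppose that there are $j$-deficient sequences with $n\ge ck$ and $n\to\infty$. By (i), $k\to\infty$. By the earlier cases we may assume that $n<16k$ if $j\ge4$, and that $n<5k$ if $j=16$. Put
\[
\Lambda=\ell(1/c),\qquad\zeta=e^{-\Lambda}=(1-1/c)^c .
\]

\smallskip\noindent\emph{Passing to a limit.}
In the notation of Lemma~\ref{transfer}, let
\[
u_i=\Prob(Y_i>0),\qquad\beta=1-u_1,\qquad\alpha=\Prob(Z_1>0),\qquad h_i=\E(Z_i)_+ .
\]
We have $\E(Z_1)_-\ge D+\beta$ and $Z_{i-1}=Z_i+w_iB_i=Y_i-w_i(1-B_i)$. Thus, for $1\le i\le j$,
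\begin{equation}\label{hi}
h_1\ge D+\beta-p-\eta,\qquad h_{i-1}-pu_i\le h_i\le h_{i-1}.
\end{equation}
If $h_{i-1}>0$, then Lemma~\ref{product}(b) gives
\begin{equation}\label{ui}
\log\frac1{u_i}\le\Lambda\Bigl(1+\frac{(\eta+(i-1)p)\,u_i}{h_{i-1}}\Bigr).
\end{equation}
Pass to a subsequence on which $p$, $\alpha$, $D$, and all $u_i$ and $h_i$ converge in $[0,\infty]$, and use the same letters for the limits. By Lemma~\ref{transfer} and \eqref{deficient},
\begin{equation}\label{limit}
\beta\ge\limsup b,\qquad\beta\ge\sum_{i=2}^j(1-1/c)^{i-1}u_i .
\end{equation}

Suppose that $D=\infty$ or $p=0$. The latter occurs only for $j=3$, when $\beta\ge0.3$ by Lemma~\ref{explicit}. By \eqref{hi} and $\eta=o(1+D)$, the fraction in \eqref{ui} tends to zero, so every $u_i\ge\zeta$. This contradicts \eqref{limit}, because \eqref{ratio} exceeds $1$. Hence $D$ is finite, $p>0$, and $\eta\to0$. The $h_i$ are then finite, and \eqref{hi} and \eqref{ui} hold for the limits with $\eta=0$. Put $M=h_1/p$, so that
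\begin{equation}\label{M}
M\ge\frac{\beta+D}p-1\ge c(\beta+D)-1 .
\end{equation}
We now improve the lower bounds on $M$ and on $\beta$ alternately.

\smallskip\noindent\emph{From $\beta$ to $M$.}
Define
\[
\Phi(t)=\zeta^{1-t}\quad(0\le t\le1/c),\qquad\Phi(t)=(1-t)^{(1-t)/t}\quad(1/c\le t\le1/2).
\]
On the two intervals $t\Phi'(t)/\Phi(t)$ equals $\Lambda t$ and $\ell(t)-1$, both of which lie in $(0,1)$ for $t>0$. So $\Phi(t)$ strictly increases and $\Phi(t)/t$ decreases. If $u_1\le1/2$, then Lemma~\ref{product}(a) applied to $Y_1$ gives $u_1\ge\Phi(t_1)$, where $t_1=qu_1/(q+D)$. In particular, whatever the value of $u_1$,
\begin{equation}\label{top}
\beta\le1-\zeta .
\end{equation}
Suppose that $\beta\ge\beta_0\ge1/2$ and that $t\in(0,1/2]$ satisfies $\Phi(t)\ge1-\beta_0$. Then $t_1\le t$, so $1+D/q=u_1/t_1\ge\Phi(t_1)/t_1\ge(1-\beta_0)/t$. With \eqref{M} this gives
\begin{equation}\label{gain}
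D\ge\frac{c-1}c\Bigl(\frac{1-\beta_0}t-1\Bigr),\qquad M\ge c\beta_0-1+(c-1)\Bigl(\frac{1-\beta_0}t-1\Bigr).
\end{equation}

\smallskip\noindent\emph{From $M$ to $\beta$.}
Let $\psi(\sigma)=\Lambda\sigma/\log(\zeta/\sigma)$, a convex function on $(0,\zeta)$. Call a vector $(M_0;\sigma_2,\dots,\sigma_j)$ with all $\sigma_i\in(0,\zeta)$ \emph{admissible} if $\sigma_2+\dots+\sigma_j\le M_0$ and
\begin{equation}\label{adm}
\sigma_2+\dots+\sigma_{i-1}+(i-1)\psi(\sigma_i)\le M_0\qquad(2\le i\le j).
\end{equation}
The admissible vectors form a convex set. We claim that for each of them,
\begin{equation}\label{cert}
M\ge M_0\quad\text{implies}\quad\beta\ge\sum_{i=2}^j(1-1/c)^{i-1}\sigma_i .
\end{equation}
By \eqref{limit} and summation by parts, it is enough to show that $u_2+\dots+u_i\ge\sigma_2+\dots+\sigma_i$ for every $i$. Suppose that $i$ is the first index at which this fails. Put $d=\sum_{l=2}^{i-1}(u_l-\sigma_l)\ge0$ and $M'=M_0-\sum_{l=2}^{i-1}\sigma_l\ge\sigma_i$. Then $u_i<\sigma_i-d$, and $h_{i-1}/p\ge M'-d>0$ by \eqref{hi}. Hence
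\[
\frac{pu_i}{h_{i-1}}\le\frac{\sigma_i-d}{M'-d}\le\frac{\sigma_i}{M'} .
\]
Now \eqref{ui} and \eqref{adm} give $\log(1/u_i)\le\Lambda(1+(i-1)\sigma_i/M')\le\log(1/\sigma_i)$. This contradicts $u_i<\sigma_i$ and proves \eqref{cert}.

\smallskip\noindent\emph{The cases $j=3,4,5$.}
In each row of the following table, the vector $(M_0;\sigma_2,\dots,\sigma_j)$ is admissible and $\beta_0$ is a lower bound for the sum in \eqref{cert}. Where $t$ is given, it satisfies $\Phi(t)\ge1-\beta_0$ for the $\beta_0$ of the preceding row, and the resulting bound on $M$ in \eqref{gain} is at least $M_0$. All of this is checked by substitution.
\[
\begin{array}{c|l|l|l|l}
(j,c)&t&M_0&\sigma_2,\dots,\sigma_j&\beta_0\\\hline
(3,16)&&3.8&0.32,\ 0.29&0.55\\
&0.36&11.5&0.345,\ 0.334&0.616\\
&0.09&57&0.353,\ 0.351&0.639\\
&0.014&380&0.355,\ 0.355&0.6448\\\hline
(4,6)&&0.37&0.18,\ 0.1,\ 0.05&0.248\\
&&2.2&0.289,\ 0.251,\ 0.217&0.54\\
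&0.39&3.1&0.3,\ 0.27,\ 0.243&0.578\\
&0.26&5.5&0.31,\ 0.29,\ 0.275&0.618\\
&0.121&13&0.325,\ 0.315,\ 0.307&0.667\\\hline
(5,5)&&0.6&0.21,\ 0.14,\ 0.09,\ 0.05&0.324\\
&&1.5&0.268,\ 0.219,\ 0.18,\ 0.148&0.507\\
&0.482&1.62&0.271,\ 0.225,\ 0.187,\ 0.155&0.52\\
&0.446&1.9&0.278,\ 0.236,\ 0.201,\ 0.171&0.546\\
&0.37&2.6&0.289,\ 0.255,\ 0.226,\ 0.2&0.592\\
&0.2&6&0.305,\ 0.29,\ 0.275,\ 0.26&0.676
\end{array}
\]
In the first row of each block, $M\ge M_0$ follows from \eqref{M}, together with Lemma~\ref{explicit} for $j=3$ and \eqref{smallb} for $j=4,5$. For $j=4,5$, the first two rows both satisfy $c\beta_0-1>M_0$. If $M$ lay between their values of $M_0$, then \eqref{cert} applied to a convex combination of these rows would give $c\beta-1>M$, contrary to \eqref{M}. So $M\ge M_0$ in the second row too. Using \eqref{cert} and \eqref{gain} in turn, we reach the last row of each block. Its value of $\beta_0$ exceeds $1-\zeta$, which is $0.6439\ldots$, $0.6651\ldots$, and $0.6723\ldots$ in the three cases. This contradicts \eqref{top}.

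\smallskip\noindent\emph{The case $j=16$.}
Here $1/5\le p\le1/4$ and $\kappa=\rho/(1-q^{15})+o(1)$. For large $k$ we therefore have $\kappa\le0.338$, $q\kappa\le0.2535$, and $(1+\tau)\kappa/\rho\le1.152$. Lemma~\ref{kneser} and \eqref{deficient} give
\[
\frac{16}{21}\le1.152b+\frac23\sqrt{0.338(1-0.338b)(1-b)} .
\]
The right side increases on $[0,0.42]$ and is less than $0.76$ at $0.42$. Hence $\beta\ge0.42$. By Lemma~\ref{transfer} and \eqref{deficient} we also have $\alpha\le0.338\beta$ and $q\alpha\le0.2535\beta$.

Let $t\in[1/4,1)$ satisfy $t\ge0.2535\beta/(\beta+D-1/4)$. Then $q\alpha/h_1\le t$ and $p\alpha/h_1\le t/3$ by \eqref{hi}, so Lemma~\ref{product}(a) applied to $Z_1$ gives
\[
0.338\beta\ge\alpha\ge(1-t)^{1/t+1/3}.
\]
Starting from $\beta\ge0.42$, we may take $t=0.627$, $0.588$, and $0.521$ in turn, and we obtain $\beta\ge0.44$, $0.487$, and $0.56$. Since $\Phi(0.33)>0.44$, inequality \eqref{gain} now gives $D\ge1/4$. So $t=0.2535$ is allowed, and $\beta>0.84$. This contradicts \eqref{top} and completes the proof. \qed

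\end{document}
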